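# A short proof of Schur–Weyl duality for the spin-Brauer algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the spin-Brauer algebra $\mathbf{SB}_n(N)$ surjects onto $\operatorname{End}_{\mathrm{Pin}(N)}(V^{\otimes n}\otimes\Delta)$, and that the map is an isomorphism exactly when $N\ge 2n$. Surjectivity follows from one identity, obtained by differentiating the equivariance condition. The proof uses no theorem of invariant theory and no highest weights, and it does not distinguish even from odd $N$.

## 1. Introduction

Let $V=\mathbb C^N$ and $\Delta$ be the vector and spin representations of $\mathrm{Pin}(N)$. The spin-Brauer algebra $\mathbf{SB}_n(\delta)$ has a basis of partial matchings $\Omega$ on two rows of $n$ vertices. Each $\Omega$ defines an operator $F_\Omega$ on $V^{\otimes n}\otimes\Delta$. Definitions are given in §4.

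**Theorem.** *For all $n,N\ge1$, the map $\Omega\mapsto F_\Omega$ is a surjective algebra homomorphism*
$$\mathbf{SB}_n(N)\longrightarrow \operatorname{End}_{\mathrm{Pin}(N)}(V^{\otimes n}\otimes\Delta).$$
*It is an isomorphism if and only if $N\ge 2n$.*

This is the main theorem of Laudone [L], together with the sharpness of its bound. One step of the multiplication rule in [L] needs a proviso that is not stated there. We explain this in §6.

**Previous proofs.** Koike [K] constructed operators indexed by these diagrams. He proved that they span the centralizer and form a basis when $N\ge2n$. His proof embeds the exterior powers of $V$ equivariantly in $\operatorname{End}\Delta$, separately for even and odd $N$, and applies classical invariant theory.

Laudone defined the diagram product, extending a construction of Sam and Snowden [SS]. He checked equivariance and multiplicativity case by case, and obtained spanning and independence by comparison with Koike's operators. McNamara and Savage [MS] later proved fullness for a larger diagram category that allows any number of spinor factors.

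The shortest earlier route to surjectivity that I know is Koike's: decompose $\operatorname{End}\Delta$ and quote the first fundamental theorem for the orthogonal group [W]. The main difficulty then lies in the quoted theorem.

**What is new.** We replace both of those steps by identity (5) below. It shows that a certain operator on equivariant maps is invertible, and surjectivity follows by induction. The only representation theory needed is Schur's lemma. The first fundamental theorem becomes a corollary (§6). We also replace the case analysis of [L] by one formula for the value of a diagram.

**Credit.** The operator $K$ of §3 comes from Clifford analysis, where its splitting into an Euler operator and an angular part is standard [DSS]. Descriptions of invariants by products of vector variables are also known there [S]. The step I have not found in the literature is that, on equivariant maps, the angular part is a sum of commuting idempotents, and that this alone proves spanning. The form of the induction resembles Weyl's use of the Capelli identity [W].

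The ordered marks in §4 encode the familiar spinor line, as in [MS]. The independence argument adapts the usual one for Brauer diagrams. Proving associativity by interpolation in $N$ follows [L].

## 2. Setup

Let $(\,,)$ be the symmetric form on $V$, with orthonormal basis $e_1,\dots,e_N$. The space $\Delta$ is an irreducible module for the Clifford algebra of $V$. Writing $\gamma(v)$ for the action of $v$, we have
$$\gamma(v)\gamma(w)+\gamma(w)\gamma(v)=2(v,w).\tag{1}$$
Put $\gamma_p=\gamma(e_p)$. These operators anticommute and have square $1$.

The group $G=\mathrm{Pin}(N)$ is generated by the unit vectors in the Clifford algebra. It acts on $\Delta$, and it acts on $V$ by conjugation. Thus
$$(gv,gw)=(v,w),\qquad \gamma(gv)=g\,\gamma(v)\,g^{-1}.\tag{2}$$
The other usual conventions (twisted conjugation, or generators of square $-1$) multiply the action of each generator on $V^{\otimes n}\otimes\Delta$ by a nonzero scalar. They give the same centralizer.

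For a finite set $I$, let $E(I)$ be the space of multilinear maps $F:V^I\to\operatorname{End}\Delta$ satisfying
$$F(gv)=g\,F(v)\,g^{-1}\qquad\text{for all } g\in G,\ v=(v_i)_{i\in I}.\tag{3}$$

Let $B=\{1<\dots<n<1'<\dots<n'\}$. For a tuple $a$ with entries in $[N]=\{1,\dots,N\}$, let $e_a$ be the corresponding tuple of basis vectors. We identify a multilinear map $F:V^B\to\operatorname{End}\Delta$ with the operator
$$v_1\otimes\dots\otimes v_n\otimes s\ \longmapsto\ \sum_{a\in[N]^n}e_{a_1}\otimes\dots\otimes e_{a_n}\otimes F(v,e_a)s .$$
Every operator on $V^{\otimes n}\otimes\Delta$ arises from exactly one $F$. Since $G$ preserves the form, the centralizer of $G$ is $E(B)$. Composition becomes
$$(F_2\circ F_1)(v,w)=\sum_{a\in[N]^n}F_2(e_a,w)\,F_1(v,e_a).\tag{4}$$

## 3. The key step

**Proposition 1.** *Let $|I|=k$. Then $E(I)$ is spanned by the words $\gamma(v_{i_1})\cdots\gamma(v_{i_k})$, where $(i_1,\dots,i_k)$ runs over the orderings of $I$.*

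*Proof.* We use induction on $k$. For $k=0$, an element of $E(I)$ commutes with every $\gamma_p$, so it is a scalar by Schur's lemma.

Let $k\ge1$. For $F\in E(I)$, write $F_{i,p}$ for $F$ with $v_i$ replaced by $e_p$, and put
$$\partial_iF=\sum_p\gamma_pF_{i,p},\qquad KF=\sum_{i\in I}\gamma(v_i)\,\partial_iF .$$
The sum defining $\partial_iF$ does not depend on the orthonormal basis. Hence (2) gives $\partial_iF\in E(I\setminus\{i\})$ and $KF\in E(I)$. By induction, $KF$ is a linear combination of words. Since $E(I)$ is finite-dimensional, it suffices to show that $K$ is injective.

Fix $p<q$. The curve $g_t=e_p(e_p\cos t+e_q\sin t)$ lies in $G$, starts at $1$, and has derivative $e_pe_q$ at $t=0$. The derivative of its action on $V$ is
$$v\mapsto e_pe_qv-ve_pe_q=2(e_q,v)e_p-2(e_p,v)e_q.$$
Differentiating (3) along this curve gives
$$\gamma_p\gamma_qF-F\gamma_p\gamma_q=2\sum_i\big((e_q,v_i)F_{i,p}-(e_p,v_i)F_{i,q}\big).$$
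Define $P_{pq}X=\tfrac12(X-\gamma_q\gamma_pX\gamma_p\gamma_q)$ for $X\in\operatorname{End}\Delta$. Multiply the last equation on the left by $\frac12\gamma_q\gamma_p=-\frac12\gamma_p\gamma_q$ and sum over $p<q$:
$$\sum_{p<q}P_{pq}F=\sum_i\sum_{p\ne q}(e_q,v_i)\,\gamma_q\gamma_pF_{i,p}.$$
With the terms $p=q$ included, the right side would be $KF$. Those terms add up to $\sum_i\sum_p(e_p,v_i)F_{i,p}=kF$. Therefore
$$\boxed{\,KF=kF+\sum_{p<q}P_{pq}F.\,}\tag{5}$$

The elements $\gamma_p\gamma_q$ have square $-1$ and commute with each other up to sign. The conjugations by them are thus commuting involutions of $\operatorname{End}\Delta$, so the $P_{pq}$ are commuting idempotents. Every eigenvalue of $k+\sum P_{pq}$ on $\operatorname{End}\Delta$ is therefore an integer at least $k\ge1$. By (5), $KF=0$ forces $F=0$. ∎

## 4. Diagrams

A *spin-Brauer diagram* $\Omega$ is a partial matching of $B$, drawn with $1,\dots,n$ in the top row and $1',\dots,n'$ in the bottom row. If its isolated vertices are $u_1<\dots<u_r$, put
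$$F_\Omega(v)=\prod_{\{i,j\}\in\Omega}(v_i,v_j)\ \cdot\ \gamma(v_{u_r})\cdots\gamma(v_{u_1}).\tag{6}$$
By (2), $F_\Omega\in E(B)$.

**Marked diagrams.** A *marked diagram* $D$ consists of an ordered set of *marks* $M=\{m_1<\dots<m_r\}$ and a perfect matching of $B\sqcup M$. Its *value* is the multilinear map given by
$$F_D(e_a)=\sum_c\gamma_{c(m_r)}\cdots\gamma_{c(m_1)}\qquad(a\in[N]^B).\tag{7}$$
Here $c$ runs over the colourings $B\sqcup M\to[N]$ that extend $a$ and are constant on every edge.

We regard a spin-Brauer diagram as a marked diagram by joining each isolated vertex to a mark of its own, with the marks ordered like these vertices. Then (7) agrees with (6).

**Reduction.** Let $\delta$ be an indeterminate, and let $x,y$ be consecutive marks of $D$. There are two rules.

* **(R1)** If $x$ and $y$ are joined to each other, delete them and multiply by $\delta$.
* **(R2)** Otherwise, replace $D$ by $-D'+2D''$. Here $D'$ has $x$ and $y$ interchanged in the order, and $D''$ is obtained by deleting $x,y$ and joining their partners.

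At $\delta=N$ both rules preserve values, because
$$\sum_p\gamma_p^2=N,\qquad \gamma_p\gamma_q=-\gamma_q\gamma_p+2(e_p,e_q).$$

These rules reduce every marked diagram to a $\mathbb Z[\delta]$-combination of spin-Brauer diagrams. To see this, use (R2) to sort the marks so that marks joined to each other are consecutive, and the others are ordered like their partners in $B$. Then apply (R1). The extra terms $D''$ have fewer marks and are reduced by induction. Fix one reduction of each marked diagram for now. We show in §5 that the choice does not matter.

**The product.** To form $\Omega_2\Omega_1$, identify the bottom row of $\Omega_1$ with the top row of $\Omega_2$, and put the marks of $\Omega_1$ before those of $\Omega_2$. Every middle vertex has degree two. So the stacked graph consists of some number $\ell$ of loops, together with paths that form the edges of a marked diagram $D$. Define
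$$\Omega_2\Omega_1=\delta^\ell\cdot(\text{the reduction of }D).$$
The algebra $\mathbf{SB}_n(\delta)$ is the free $\mathbb Z[\delta]$-module on the spin-Brauer diagrams with this product. Setting $\delta=N$ and extending scalars to $\mathbb C$ gives $\mathbf{SB}_n(N)$.

## 5. Proof of the Theorem

**Surjectivity.** Every word in the variables $(v_i)_{i\in B}$ is the value of a marked diagram: join each vertex to a mark, and order the marks as the word prescribes. Reducing this diagram writes the word as a combination of the $F_\Omega$. By Proposition 1, the $F_\Omega$ span $E(B)$.

**Multiplicativity.** By (4) and (7), $(F_{\Omega_2}\circ F_{\Omega_1})(e_a)$ is a sum over the colourings of the stacked graph that extend $a$ and are constant on components. The summand is the ordered product of the $\gamma$'s at the marks. Each loop contributes a factor $N$, and the paths contribute $F_D(e_a)$. Since reduction preserves values,
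$$F_{\Omega_2}\circ F_{\Omega_1}=N^\ell F_D=F_{\Omega_2\Omega_1}.$$
The diagram with edges $\{i,i'\}$ is the unit and maps to the identity.

**Injectivity for $N\ge2n$.** Suppose $\sum c_\Omega F_\Omega=0$ with some coefficient nonzero. Among the diagrams with $c_\Omega\ne0$, choose $\Omega$ with the fewest edges. Since $N\ge 2n$, there is a colouring $a\in[N]^B$ in which two distinct vertices have the same colour exactly when $\Omega$ joins them.

If $F_{\Omega'}(e_a)\neq0$, then by (6) every edge of $\Omega'$ is an edge of $\Omega$. If also $c_{\Omega'}\ne0$, minimality gives $\Omega'=\Omega$. Hence $c_\Omega F_\Omega(e_a)=0$. But $F_\Omega(e_a)$ is a product of invertible operators $\gamma_p$, a contradiction.

**The product is well defined and associative.** Consider the difference of two reductions of one marked diagram, or an associator $(\Omega_3\Omega_2)\Omega_1-\Omega_3(\Omega_2\Omega_1)$. Either is a $\mathbb Z[\delta]$-combination of spin-Brauer diagrams whose value at $\delta=N$ is zero for every $N$. By injectivity, its coefficients vanish at all integers $N\ge2n$. They are therefore zero polynomials.

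**Non-injectivity for $N<2n$.** Join every vertex of $B$ to a mark, and take the alternating sum over the $(2n)!$ orders of the marks. Its value is an alternating multilinear function of $2n>N$ vectors, so it is zero. By (R2), its reduction contains the edgeless spin-Brauer diagram with coefficient $(2n)!$. So the reduction is a nonzero element of the kernel. ∎

## 6. Two remarks

Neither remark is used in the proof.

**Comparison with Laudone's definitions.** In an orthonormal basis, the spin projection and spin injection of [L, §4] are
$$v\otimes s\mapsto\gamma(v)s,\qquad s\mapsto\sum_pe_p\otimes\gamma_ps.$$
His contraction is the form, and his immersion inserts $\sum_pe_p\otimes e_p$. Applying the projections and then the injections in the order of the isolated vertices shows that his operator $f_\Omega$ is (6).

His spin-Clifford relation is (R2). His closed circuits of type I are our loops, and those of types II–V are our edges joining two marks.

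Step 6 of the rule in [L, §3] replaces each closed circuit by $\delta$. For a circuit with two ends, this must be read as (R1): *the ends must first be made consecutive*. They are consecutive in his worked example and in his verifications of that step.

Without this proviso the product is not associative. Take $n=2$, let $Z$ be the edgeless diagram, and let $S$ be the transposition. Let $Q$ and $Y$ have the single edges $\{2,2'\}$ and $\{1,2\}$, respectively. On either reading,
$$ZS=-Z+2Y,\qquad ZQ=\delta Z,\qquad YQ=Z,$$
so $(ZS)Q=(2-\delta)Z$. The product $Z(SQ)$ contains a circuit whose ends are separated by one mark. Deleting that circuit at once would give $\delta Z$, whereas (R1) and (R2) give $(2-\delta)Z$.

Our reading is forced. By injectivity for all $N\geq 2n$, the product of §4 is the only one with coefficients polynomial in $\delta$ that makes $\Omega\mapsto f_\Omega$ multiplicative.

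**The first fundamental theorem follows.** Let $\varphi\ne0$ be an $\mathrm O(N)$-invariant multilinear form in $k$ vectors. Since $-1\in\mathrm O(N)$, the number $k$ is even. Apply Proposition 1 to $\varphi\cdot\mathrm{id}_\Delta$ and take traces. This writes $\varphi$ as a combination of traces of words. By (1) and cyclicity of the trace,
$$\operatorname{tr}\big(\gamma(v_1)\cdots\gamma(v_k)\big)=\sum_{j=2}^k(-1)^j(v_1,v_j)\operatorname{tr}\big(\gamma(v_2)\cdots\widehat{\gamma(v_j)}\cdots\gamma(v_k)\big).$$
So $\varphi$ is a combination of products of the pairings $(v_i,v_j)$, which is the first fundamental theorem for $\mathrm O(N)$.
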